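\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\dd}{\textnormal{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Scaling Constant for Covert Communication
Over Additive-Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouette, Luzzi, and Wang proved that the square-root scaling constant
for covert communication over a memoryless additive-noise channel is at
most $\sqrt{2V}$, where $V$ is the variance of the log-density of the
noise, and that equality holds under three further conditions. We give a
short, self-contained proof of both statements. The converse consists of
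two applications of the Gibbs variational inequality. The direct part
rests on the fact that an information density with vanishing mean and
bounded fourth moment has vanishing variance. The proof needs only one
of the three conditions. Under that condition, it also shows that a key
of $o(\sqrt n)$ nats suffices for $n$ channel uses.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n covert communication}, a message must reach its
receiver while the channel output remains hard to tell apart from pure
noise. On many channels this limits the message length to the order of
$\sqrt n$ nats in $n$ channel uses. The square-root law was found for
Gaussian channels in \cite{bash} and for binary symmetric channels in
\cite{che}. The constant in front of $\sqrt n$ was determined for
discrete memoryless and Gaussian channels in \cite{wwz}, and the length
of the secret key was studied through channel resolvability in
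\cite{bloch}.

After treating generalized Gaussian noise in \cite{blw23}, Bouette,
Luzzi, and Wang \cite{blw} considered a general noise density $p$, with
the receiver and the eavesdropper observing the same output. Their main
result is that the scaling constant $L$ satisfies
\begin{equation}\label{eq:main}
L\le\sqrt{2V},\qquad V=\Var[\ln p(Z)],
\end{equation}
under an integrability condition. They prove equality when, in addition,
(i)~$p$ is bounded, (ii)~$p\ln p$ is uniformly continuous on the support
of $p$, and (iii)~for all small $\gamma>0$, some input produces the
output density proportional to $p^{1-\gamma}$.

We know of no proof for general noise other than that of \cite{blw}. Its
converse reduces the problem to one channel use, solves a
maximum-entropy problem, and tunes the solution to the covertness budget
by a continuity argument; uniform noise is handled separately. Its
direct part must show that the variance of the information density
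vanishes. This is done by proving, with characteristic functions and
L\'evy's theorem, that the input tends weakly to zero, and then applying
a convergence theorem for equicontinuous families of functions.
Conditions (i) and (ii) are used in this variance estimate.

The present proof avoids these steps. For the converse, we bound the
message length by the expected sum of the centered log-densities
$-\ln p(Y_i)-h(Z)$, and bound this sum directly from the covertness
condition. For the direct part, we observe that the information density
$J$ obeys $\E[e^{-J}]\le1$. As its mean tends to zero, this forces $J$
to tend to zero in probability, and a fourth-moment bound finishes the
argument. The behavior of the input never has to be examined, so (i) and
(ii) can be dropped. As by-products, we determine $L$ for gamma noise of
shape less than one, and reduce the general bound on the key length from
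$O(n)$ in \cite{blw} to $o(\sqrt n)$.

The tools are classical, and we prove them in the form in which they are
used. The choice of output density comes from \cite{blw}, and the plan
of combining random coding with Chebyshev's inequality from
\cite{wwz,blw}. The variational inequality is that of Gibbs and of
Donsker and Varadhan \cite{dv}. Its use to bound a change of mean by a
variance and a divergence is well known \cite{dupuis}; see
\cite{reeb,xu} for related bounds on entropy differences. That a small
divergence forces a small log-likelihood ratio goes back to Pinsker
\cite{pinsker}; see also \cite{barron}. The random-coding bounds are
those of Shannon \cite{shannon} and of Hou and Kramer \cite{hou}, the
latter building on Hayashi \cite{hayashi}.

Section~\ref{sec:setup} fixes the model. Sections~\ref{sec:upper}
and~\ref{sec:tight} contain the complete proof of the main result.
Sections~\ref{sec:examples} and~\ref{sec:key} give the by-products,
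which that proof does not use, and Section~\ref{sec:conclusion} closes
with two comments.

\section{Problem Setup}\label{sec:setup}

Logarithms are natural, $D(\cdot\|\cdot)$ is the Kullback-Leibler
divergence, and $h(\cdot)$ is differential entropy. We write $P_X$ for
the law of $X$, and $p^{\times n}$ for the $n$-fold product of a
density~$p$.

The model is that of \cite{blw}. The channel is
\begin{equation}\label{eq:channel}
Y_i=X_i+Z_i,\qquad i=1,\ldots,n,
\end{equation}
where the $Z_i$ are independent copies of a real random variable $Z$
with density $p$. A message $\mathsf M$ and a key $\mathsf K$ are uniform
on finite sets $\mathcal M$ and $\mathcal K$, and $\mathsf M$,
$\mathsf K$, $Z^n$ are independent. A code consists of an encoder $f$,
which sends $X^n=f(\mathsf M,\mathsf K)$, and a decoder $g$. Its error
probability is $P_{\mathrm e}=\Prob\{g(Y^n,\mathsf K)\ne\mathsf M\}$.
For a given $\Delta>0$, the code is \emph{covert} if
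\begin{equation}\label{eq:covert}
D(P_{Y^n}\|P_{Z^n})\le\Delta.
\end{equation}
Let $A_n(\Delta,\epsilon)$ be the largest $\ln|\mathcal M|$ among covert
codes with $P_{\mathrm e}\le\epsilon$, the size of $\mathcal K$ being
unrestricted. The scaling constant is
\begin{equation}\label{eq:L}
L=\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}
\frac{A_n(\Delta,\epsilon)}{\sqrt{n\Delta}}.
\end{equation}
Sending a single message with the zero codeword shows that $L\ge0$.

Let $\mathcal Z=\{z\colon p(z)>0\}$. We assume throughout that, for some
$\zeta\in(0,1)$,
\begin{equation}\label{eq:int}
\int_{\mathcal Z}\bigl(p(z)+p(z)^\zeta\bigr)
\bigl(1+(\ln p(z))^4\bigr)\,\dd z<\infty.
\end{equation}
This is the three integrability conditions of \cite{blw} written as one.
Define $u(z)=-\ln p(z)-h(Z)$ on $\mathcal Z$, and $u(z)=0$ elsewhere.
Then $U=u(Z)$ has mean zero and variance $V$. For
$\gamma\in[0,1-\zeta]$, put
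\begin{equation}\label{eq:tilt}
\Lambda(\gamma)=\ln\E\bigl[e^{\gamma U}\bigr],\qquad
q_\gamma(y)=p(y)\,e^{\gamma u(y)-\Lambda(\gamma)}.
\end{equation}
Thus $q_\gamma$ is the probability density proportional to
$p^{1-\gamma}$.

\begin{lemma}\label{lem:tilt}
Let $Y$ have density $q_\gamma$. As $\gamma\downarrow0$,
\begin{gather}
\Lambda(\gamma)=\tfrac12V\gamma^2+o(\gamma^2),\label{eq:Lambda}\\
\E[u(Y)]=V\gamma+o(\gamma),\qquad \E[u(Y)^4]=O(1).\label{eq:uY}
\end{gather}
\end{lemma}

\begin{IEEEproof}
For all $\gamma\in[0,1-\zeta]$,
\[
(1+U^4)\,e^{\gamma U}\le(1+U^4)\bigl(1+e^{(1-\zeta)U}\bigr),
\]
and the right-hand side has finite mean by \eqref{eq:int}. We may
therefore differentiate under the expectation: $\Lambda$ is twice
continuously differentiable on this interval (one-sidedly at its ends),
with $\Lambda'(\gamma)=\E[u(Y)]$, $\Lambda(0)=\Lambda'(0)=0$, and
$\Lambda''(0)=V$. This gives the two expansions. The same domination
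bounds $\E[u(Y)^4]=e^{-\Lambda(\gamma)}\E[U^4e^{\gamma U}]$.
\end{IEEEproof}

\section{An Upper Bound on $L$}\label{sec:upper}

\begin{theorem}[{\cite[Theorem 1]{blw}}]\label{thm:upper}
If $p$ satisfies \eqref{eq:int}, then $L\le\sqrt{2V}$.
\end{theorem}

We use the Gibbs variational inequality: if $P$ and $Q$ are probability
measures and $F$ is a real function whose mean under $P$ exists in
$(-\infty,\infty]$, then
\begin{equation}\label{eq:gibbs}
\E_P[F]\le D(P\|Q)+\ln\E_Q\bigl[e^F\bigr].
\end{equation}
Indeed, if $D(P\|Q)<\infty$ and $\rho=\dd P/\dd Q$, Jensen's inequality
gives $\E_P[F-\ln\rho]\le\ln\E_P[e^F/\rho]\le\ln\E_Q[e^F]$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Consider a covert code with $P_{\mathrm e}\le\epsilon<1$. Let $P$ be the
law of $(\mathsf M,\mathsf K,Y^n)$ and $Q$ that of
$(\mathsf M,\mathsf K,Z^n)$. By \eqref{eq:covert}, $Y^n\in\mathcal Z^n$
almost surely, so $P\ll Q$. Since $\E[U]=0$,
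\begin{equation}\label{eq:identity}
D(P\|Q)=\E\left[\ln\frac{p^{\times n}(Z^n)}{p^{\times n}(Y^n)}\right]
=\E\left[\sum_{i=1}^n u(Y_i)\right];
\end{equation}
in particular, the last expectation exists in $[0,\infty]$.

First apply \eqref{eq:gibbs} to $P$ and $Q$, with $F=\ln|\mathcal M|$ on
the event of correct decoding and $F=0$ elsewhere. Under $Q$ this event
has probability $1/|\mathcal M|$, so $\E_Q[e^F]\le2$ and
\begin{equation}\label{eq:fano}
(1-\epsilon)\ln|\mathcal M|\le D(P\|Q)+\ln2.
\end{equation}
Then apply \eqref{eq:gibbs} to $P_{Y^n}$ and $P_{Z^n}$, with
$F(y^n)=\gamma\sum_i u(y_i)$ and $\gamma\in(0,1-\zeta]$. By
\eqref{eq:covert} and \eqref{eq:identity},
\begin{equation}\label{eq:budget}
\gamma\,D(P\|Q)\le\Delta+n\Lambda(\gamma).
\end{equation}
Combine \eqref{eq:fano} and \eqref{eq:budget} with $\gamma=t/\sqrt n$ for
a fixed $t>0$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:conv}
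(1-\epsilon)\limsup_{n\to\infty}\frac{A_n(\Delta,\epsilon)}{\sqrt n}
\le\frac\Delta t+\frac{tV}2.
\end{equation}
The infimum of the right-hand side over $t>0$ is $\sqrt{2V\Delta}$, also
when $V=0$. Now let $\epsilon\downarrow0$.
\end{IEEEproof}

\begin{remark}
Inequality \eqref{eq:fano} is Fano's inequality with the silent channel
as reference, in the manner of the meta-converse \cite{ppv}. The factor
$1-\epsilon$ in \eqref{eq:conv} cannot simply be omitted, since the
strong converse fails even for Gaussian noise \cite{blb}.
\end{remark}

\section{Achievability of the Upper Bound}\label{sec:tight}

Of the conditions (i)--(iii), which together form
\cite[Assumption~1]{blw}, we keep only the last.

\begin{assumption}\label{ass}
For every sufficiently small $\gamma>0$, there is a random variable $X$,
independent of $Z$, such that $Y=X+Z$ has density $q_\gamma$.
\end{assumption}

The following theorem therefore contains \cite[Theorem~2]{blw}.

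\begin{theorem}\label{thm:tight}
If $p$ satisfies \eqref{eq:int} and Assumption~\ref{ass}, then
$L=\sqrt{2V}$.
\end{theorem}

For $X$ and $Y$ as in Assumption~\ref{ass}, the information density is
\begin{equation}\label{eq:J}
J=\ln\frac{p(Z)}{q_\gamma(Y)}=(1-\gamma)\,u(Y)-U+\Lambda(\gamma).
\end{equation}
The proof has two ingredients: an estimate for $J$, and a standard
random-coding bound.

\begin{lemma}\label{lem:J}
As $\gamma\downarrow0$,
\begin{gather}
D(q_\gamma\|p)=\tfrac12V\gamma^2+o(\gamma^2),\label{eq:D}\\
\E[J]=V\gamma+o(\gamma),\qquad\E[J^4]=O(1),\label{eq:EJ}\\
\E[J^2]\to0.\label{eq:J2}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:tilt} gives \eqref{eq:D}, because
$D(q_\gamma\|p)=\gamma\E[u(Y)]-\Lambda(\gamma)$. It also gives
\eqref{eq:EJ}, because of \eqref{eq:J} and $\E[U^4]<\infty$.

For \eqref{eq:J2}, the independence of $X$ and $Z$ yields
\[
\E\bigl[e^{-J}\bigr]
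=\E\left[\int_{\mathcal Z}q_\gamma(X+z)\,\dd z\right]\le1.
\]
Hence, with $\phi(x)=e^{-x}-1+x$,
\begin{equation}\label{eq:phi}
\E[\phi(J)]\le\E[J]\to0.
\end{equation}
Fix $\delta>0$. The function $\phi$ is nonnegative, and is bounded away
from zero on $\{|x|\ge\delta\}$. So $\Prob\{|J|\ge\delta\}\to0$ by
Markov's inequality. By the Cauchy-Schwarz inequality,
\[
\E[J^2]\le\delta^2+\sqrt{\E[J^4]\,\Prob\{|J|\ge\delta\}}
=\delta^2+o(1),
\]
and $\delta$ is arbitrary.
\end{IEEEproof}

\begin{lemma}[cf.\ \cite{shannon,hou}]\label{lem:code}
Draw a codebook $\mathsf C$ of $N=|\mathcal M||\mathcal K|$ codewords
$f(m,k)$, all entries being independent copies of $X$. Let $S$ be a sum
of $n$ independent copies of $J$. For every $a\in\mathbb R$ there is a
decoder such that the error probability $P_{\mathrm e}(\mathsf C)$ and
the divergence $D(\mathsf C)=D(P_{Y^n|\mathsf C}\|P_{Z^n})$ satisfy
\begin{align}
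\E[P_{\mathrm e}(\mathsf C)]
&\le\Prob\{S\le a\}+|\mathcal M|\,e^{-a},\label{eq:err}\\
\E[D(\mathsf C)]
&\le nD(q_\gamma\|p)+\E\bigl[\ln(1+e^S/N)\bigr].\label{eq:div}
\end{align}
\end{lemma}

\begin{IEEEproof}
By symmetry, we may compute both averages with $X^n=f(1,1)$ as the
transmitted codeword. Then $Y^n$ has density $q_\gamma^{\times n}$. Put
\[
R_{m,k}=\frac{p^{\times n}(Y^n-f(m,k))}{q_\gamma^{\times n}(Y^n)}.
\]
We have $R_{1,1}=e^S$, with $S$ distributed as stated. Every other
$R_{m,k}$ has conditional mean $1$ given $(X^n,Z^n)$, because $f(m,k)$ is
independent of this pair and $\E[p(y-X)]=q_\gamma(y)$ for almost
every~$y$.

Knowing the key $k$, the decoder looks for a unique $m$ with
$R_{m,k}>e^a$; if there is none, we count an error. The union bound and
Markov's inequality give \eqref{eq:err}.

The output density given $\mathsf C$, evaluated at $Y^n$, is
$q_\gamma^{\times n}(Y^n)\cdot\frac1N\sum_{m,k}R_{m,k}$. Therefore
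\[
\E[D(\mathsf C)]=nD(q_\gamma\|p)
+\E\biggl[\ln\biggl(\frac1N\sum_{m,k}R_{m,k}\biggr)\biggr].
\]
By Jensen's inequality conditional on $(X^n,Z^n)$, the last term is at
most $\E[\ln((e^S+N-1)/N)]$, which gives \eqref{eq:div}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}]
In view of Theorem~\ref{thm:upper}, we may assume $V>0$ and need only
prove $L\ge\sqrt{2V}$. Fix $\epsilon>0$, $0<t<\sqrt{2\Delta/V}$, and
$0<r<r'<tV$. For large $n$, apply Lemma~\ref{lem:code} with
\[
\gamma=t/\sqrt n,\qquad
|\mathcal M|=\bigl\lceil e^{r\sqrt n}\bigr\rceil,\qquad a=r'\sqrt n.
\]
By Lemma~\ref{lem:J}, $S/\sqrt n$ has mean $\sqrt n\,\E[J]\to tV$ and
variance $\Var[J]\to0$. Chebyshev's inequality shows that the bound
\eqref{eq:err}, which does not involve $\mathcal K$, tends to zero.

The first term in \eqref{eq:div} tends to $t^2V/2$ by \eqref{eq:D}. For
fixed $n$, the second tends to zero as $|\mathcal K|\to\infty$, by
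dominated convergence with the bound $\ln2+|S|$. Choose a finite
$\mathcal K$ that makes it at most $1/n$. Then, for all large $n$,
\begin{equation}\label{eq:select}
\E\left[\frac{P_{\mathrm e}(\mathsf C)}\epsilon
+\frac{D(\mathsf C)}\Delta\right]
\le\frac{t^2V}{2\Delta}+o(1)<1.
\end{equation}
For some codebook, both nonnegative terms inside the expectation are
less than $1$. This code is covert and has $P_{\mathrm e}\le\epsilon$, so
$A_n(\Delta,\epsilon)\ge r\sqrt n$. Letting $r$ approach $tV$ and $t$
approach $\sqrt{2\Delta/V}$ gives $L\ge\sqrt{2V}$.
\end{IEEEproof}

\section{Examples}\label{sec:examples}

Neither $L$ nor $V$ depends on the scale of the noise, so we take unit
scale.

\subsection{Gaussian noise}

For $Z\sim\mathcal N(0,1)$, Assumption~\ref{ass} holds with
$X\sim\mathcal N(0,\gamma/(1-\gamma))$. Here $U=(Z^2-1)/2$ and $V=1/2$,
so $L=1$, as found in \cite{wwz}.

\subsection{Gamma noise}

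Let $p(z)=z^{\kappa-1}e^{-z}/\Gamma(\kappa)$ for $z>0$, with shape
$0<\kappa\le1$. Condition \eqref{eq:int} holds for every
$\zeta\in(0,1)$. Expanding $e^{\gamma z}$ in a power series shows that
$q_\gamma(z)$ is proportional to
\[
\sum_{j=0}^\infty\frac{\gamma^j}{j!}\,z^{\kappa+s_j-1}e^{-z},
\qquad s_j=j+\gamma(1-\kappa)\ge0.
\]
Thus $q_\gamma$ is a mixture of gamma laws of shapes $\kappa+s_j$. Shapes
add under convolution, so Assumption~\ref{ass} holds when $X$ is the
same mixture of gamma laws of shapes $s_j$, with shape $0$ meaning the
point mass at $0$.

We have $V=\Var[Z+(1-\kappa)\ln Z]$, where $\Var[Z]=\kappa$,
$\operatorname{Cov}(Z,\ln Z)=1$, and $\Var[\ln Z]=\psi'(\kappa)$, with
$\psi$ the digamma function. Theorem~\ref{thm:tight} gives
\begin{equation}\label{eq:gamma}
L=\sqrt{2\bigl((1-\kappa)^2\psi'(\kappa)+2-\kappa\bigr)}.
\end{equation}
The case $\kappa=1$ is exponential noise, for which $L=\sqrt2$
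\cite{blw}. For $\kappa<1$ the density is unbounded, and \cite{blw}
obtains \eqref{eq:gamma} only as an upper bound.

\section{A Bound on the Key Length}\label{sec:key}

Under (i)--(iii), it is shown in \cite[Propositions 1 and 2]{blw} that a
key of $O(n)$ nats suffices, and that $o(\sqrt n)$ nats suffice for
Gaussian and exponential noise. A quantitative form of \eqref{eq:J2}
gives the stronger conclusion for every noise covered by
Theorem~\ref{thm:tight}.

\begin{proposition}\label{prop:key}
Let $p$ satisfy \eqref{eq:int} and Assumption~\ref{ass}, and let
$4/9<\beta<1/2$. There is a sequence of covert codes with
$P_{\mathrm e}\to0$, $\ln|\mathcal M|/\sqrt{n\Delta}\to\sqrt{2V}$, and
$\ln|\mathcal K|=O(n^\beta)$.
\end{proposition}

The proof is in the Appendix.

\section{Concluding Remarks}\label{sec:conclusion}

Both halves of the proof are governed by $\Lambda$ at the scale
$\gamma=t/\sqrt n$. The converse gives $\Delta/t+tV/2$ for every $t>0$,
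and the direct part achieves $tV$ whenever $t^2V/2<\Delta$. The two
expressions meet at $t=\sqrt{2\Delta/V}$.

Assumption~\ref{ass} serves only to supply an input with output density
$q_\gamma$. We do not address the question, raised in \cite{blw}, of
when \eqref{eq:main} is tight without it, and we do not claim that the
exponent $4/9$ in Proposition~\ref{prop:key} is optimal.

\appendix[Proof of Proposition~\ref{prop:key}]

If $V=0$, a single message and the zero codeword suffice, so let $V>0$.
For all $x\in\mathbb R$ and $\tau>0$,
\begin{equation}\label{eq:pointwise}
x^2\le(2+\tau)\,\phi(x)+x^4/\tau^2.
\end{equation}
For $x\le0$ this follows from $\phi(x)\ge x^2/2$. For $0\le x\le\tau$ it
follows from $\phi(x)\ge x^2/(2+x)$, which is a rearrangement of
$\tanh(x/2)\le x/2$. For $x\ge\tau$ the last term alone suffices.

Fix $\epsilon$ and $t$ as in the proof of Theorem~\ref{thm:tight}, and let
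$\gamma=t/\sqrt n$. Taking $\tau=n^{1/6}$ in \eqref{eq:pointwise} and
using \eqref{eq:EJ} and \eqref{eq:phi}, we get $\E[J^2]=O(n^{-1/3})$.
Hence $T=S-\E[S]$ satisfies
\[
\E[T^4]\le n\,\E\bigl[(J-\E[J])^4\bigr]+3n^2(\Var[J])^2=O(n^{4/3}).
\]
Let $w=n^\beta$, and apply Lemma~\ref{lem:code} with $a=\E[S]-w$ and
\[
|\mathcal M|=\bigl\lceil e^{\E[S]-2w}\bigr\rceil,\qquad
|\mathcal K|=\bigl\lceil e^{4w}\bigr\rceil.
\]
Since $\beta<1/2$, we have $\ln|\mathcal M|/\sqrt n\to tV$. For large
$n$, the bound \eqref{eq:err} is at most $\E[T^4]/w^4+2e^{-w}$. Moreover
$N\ge e^{\E[S]+2w}$, so
\begin{align*}
\ln(1+e^S/N)&\le\ln\bigl(1+e^{-w}e^{T-w}\bigr)\\
&\le e^{-w}+\max\{T-w,0\}\\
&\le e^{-w}+T^4/w^3.
\end{align*}
As $3\beta>4/3$, both \eqref{eq:err} and the second term in
\eqref{eq:div} tend to zero. Thus \eqref{eq:select} holds, and for all
large $n$ there is a covert code of these sizes with
$P_{\mathrm e}\le\epsilon$.

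Finally, take $t_j\uparrow\sqrt{2\Delta/V}$ and $\epsilon_j\downarrow0$.
Choose $n_1<n_2<\cdots$ so that, for $n\ge n_j$, the code for
$(t_j,\epsilon_j)$ exists and $\ln|\mathcal M|/\sqrt n$ is within $1/j$
of $t_jV$. Use that code for $n_j\le n<n_{j+1}$, and the one-message code
for $n<n_1$. The key size $\lceil e^{4n^\beta}\rceil$ does not depend on
$j$, so this sequence has all the stated properties.\hfill\IEEEQED

\end{document}
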